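\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\An}{\mathrm{An}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Direct Causal Persuasion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Must a persuader explain \emph{how} $x$ affects $y$? Burkovskaya and Starkov show that in simple worlds the cheapest persuasive causal model always links the two variables directly. We give a short proof of this theorem that uses only directed acyclic graphs and two textbook facts about d-separation. Latent projections, inducing paths and the structure theory of equivalence classes are not needed. The same tools prove their other two theorems, the one on debunking under a weaker hypothesis.

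\medskip
\noindent\textbf{JEL-codes}: D83

\noindent\textbf{Keywords}: causal persuasion, directed acyclic graphs, Markov equivalence, selective disclosure
\end{abstract}

\section{Introduction}

Fertilizer raises yields. Training raises wages. Each claim has a mechanism behind it, and each could be argued by displaying that mechanism one link at a time. Is this ever the cheapest way to convince a skeptic?

\citet{BS} study a sender who chooses which variables a receiver observes and proposes a causal graph on them. A sophisticated receiver agrees that $x$ causes $y$ only if every graph that fits the disclosed data says so. Their central structural result, Theorem~\ref{thm:direct} below, is that in a \emph{simple} world an optimal proposal makes $x$ and $y$ adjacent. Their proof, the only one we know of, is organized in eight lemmas. It relies on maximal ancestral graphs, on surgery along inducing paths, and on the chordal structure of Markov equivalence classes.

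This paper gives a simpler proof of that theorem. We keep their plan, which is to show that an indirect minimal disclosure contains a certain four-cycle and that simple worlds cannot produce this cycle. The two hard steps get new arguments. For the first, if $y$ has no children in one consistent model, then its children in any other consistent model are adjacent to each other and to all its parents. We can therefore reorder them by hand. For the second, a short induction shows that in a simple world a link cannot jump over a correlated ancestor of $y$ without also pointing to it.

Their two remaining theorems also follow quickly. We prove that a true causal relation cannot be reversed (Theorem~\ref{thm:reverse}) without the external result on which the original proof rests. We prove the debunking theorem (Theorem~\ref{thm:debunk}) without assuming simplicity. The theorems carry the same numbers as in their paper.

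\medskip
Section~\ref{sec:lit} discusses earlier work, Section~\ref{sec:ex} gives an example, and Section~\ref{sec:model} fixes the model. Sections~\ref{sec:pers} and~\ref{sec:deb} state the results, and Section~\ref{sec:conc} concludes. All proofs are in Appendix~\ref{sec:proofs}. The proof of the main theorem consists of Sections~\ref{app:terms} and~\ref{app:direct}.

\section{Related Literature}\label{sec:lit}

\paragraph{Causal persuasion.}
The model and the three theorems are due to \citet{BS}, who build on \citet{Spiegler} and \citet{SS}. From their proof of Theorem~\ref{thm:direct} we take the ideas of deleting sinks, removing the last mediator, letting $y$ take that mediator's place, and excluding a four-cycle. Our Lemma~\ref{lem:surgery} and the first step of Proposition~\ref{prop:square} correspond to their Lemmas 8--10. The rest of that proposition replaces their Lemma 12. Our Lemmas~\ref{lem:jump} and~\ref{lem:square} replace their Lemmas 5--7. None of their results is assumed.

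\paragraph{Equivalent models.}
Reversing links after a local check on parents is the method of \citet{Chickering}, from whom we also borrow the device of repairing the earliest offending variable in Lemma~\ref{lem:align}. \citet{Fang} characterize when $x$ is an ancestor of $y$ throughout an equivalence class, and our squares are instances of their ``implicit causes''. We use neither this characterization nor the theory of \citet{AMP} that the original proof invokes. Lemma~\ref{lem:jump} resembles a familiar property of elimination trees \citep{Liu}.

\paragraph{Omitted variables.}
Lemma~\ref{lem:sep} is known; see \citet{TPP} and \citet{RS}, and \citet{CH} for its use in reading ancestry off independencies. Removing a hidden variable with one child is also standard \citep{Evans}. Lemma~\ref{lem:align} follows from Proposition 2 of \citet{ZS}, which is how \citet{BS} obtain it. We prove all three directly. The certificate in part 2 of Theorem~\ref{thm:debunk} is the one they use, a variant of the Y-structures of \citet{Mani}.

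\section{Illustrative example}\label{sec:ex}

A seller claims that fertilizer $x$ raises yield $y$. Suppose first that two independent factors $a,b$ determine fertilizer use, and that fertilizer works through root growth $v$:
\[
a\to x\leftarrow b,\qquad x\to v\to y .
\]
The full data identify this graph. However, the seller can leave $v$ out. The remaining data identify $a\to x\leftarrow b$ and $x\to y$, so the shorter story is just as convincing.

Suppose instead that there are no factors $a,b$, and that fertilizer works through both roots $v$ and leaves $c$:
\[
x\to v\to y,\qquad x\to c\to y .
\]
The data reveal $v\to y\leftarrow c$ and rule out $v\to x\leftarrow c$. Hence $x$ causes $y$ in every graph that fits. If either mediator is withheld, no independence remains and any causal order fits. The only convincing story is now indirect. The proof shows that a square like this one is the only possible obstacle to directness, and that it cannot arise in a simple world.

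\section{Model}\label{sec:model}

\subsection{Setup}

\paragraph{The world.}
The true model is a directed acyclic graph (DAG) $M_t$ on a finite set $\Omega_t$ of random variables. A \emph{model} is a DAG on a subset of $\Omega_t$. We write $a\to_M b$ for a link of $M$ and $a\Rightarrow_M b$ for a directed path of positive length, abbreviating the subscripts $M_t,M_s,M_r$ to $t,s,r$. The set $\An_M(A)$ consists of $A$ and all ancestors of its members. A \emph{collider} is a triple $a\to b\leftarrow c$ with $a,c$ nonadjacent. Variables $a,b$ are \emph{correlated} in $M$ if $\An_M(a)\cap\An_M(b)\neq\emptyset$.

\paragraph{Subjective models and consistency.}
A model on $\Omega$ is \emph{consistent} if, for all distinct $a,b\in\Omega$ and $S\subseteq\Omega\setminus\{a,b\}$, the set $S$ d-separates $a$ and $b$ exactly when the conditional independence $(a\perp b\mid S)$ holds in the data. Let $\M(\Omega)$ be the set of consistent models on $\Omega$. It may be empty, but $M_t\in\M(\Omega_t)$ by assumption.

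\paragraph{Players.}
Fix distinct $x,y\in\Omega_t$. A set $\Omega\supseteq\{x,y\}$ is \emph{positive} if $\M(\Omega)\neq\emptyset$ and $x\Rightarrow_M y$ for all $M\in\M(\Omega)$. The sender either stays silent or proposes a model $M_s$ on some $\Omega_s\subseteq\Omega_t$. The proposal persuades a \emph{na\"ive} receiver if it is consistent and $x\Rightarrow_s y$. It persuades a \emph{sophisticated} receiver if, in addition, $\Omega_s$ is positive. The sender earns $1$ for persuading and pays $\kappa(|\Omega_s|)$, where $\kappa$ is strictly increasing and $\kappa(0)=0$. Silence yields $0$.

\subsection{Consistency}

We rely on two published results.

\begin{fact}[\citealp{VP}]\label{f:vp}
Two DAGs on the same variables have the same d-separations if and only if they have the same adjacencies and the same colliders.
\end{fact}

We call such DAGs \emph{equivalent}. The second result is the moralization criterion. The \emph{family} $F_M(w)$ consists of $w$ and its parents in $M$. A \emph{route from $a$ to $b$ given $S$} is a sequence $a=u_0,\dots,u_k=b$ of variables outside $S$ in which each step $\{u_{i-1},u_i\}$ lies in the family of some member of $\An_M(\{a,b\}\cup S)$.

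\begin{fact}[\citealp{LDLL}]\label{f:route}
A set $S$ d-separates $a$ and $b$ in $M$ if and only if $M$ has no route from $a$ to $b$ given $S$.
\end{fact}

In particular, adjacent variables are never d-separated, while nonadjacent $a,b$ are d-separated by $\An_M(\{a,b\})\setminus\{a,b\}$. Also, $a,b$ are correlated exactly when the empty set fails to d-separate them. All consistent models containing $a$ and $b$ therefore agree on whether the two are correlated.

\subsection{Simple and rich worlds}

\begin{definition}
The true model is \emph{simple} if any two correlated variables with a common child are adjacent in it. It is \emph{rich} if $\M(\Omega_t)=\{M_t\}$.
\end{definition}

\section{Causal persuasion}\label{sec:pers}

The first result limits what omitting variables can achieve.

\begin{theorem}\label{thm:reverse}
If $y\Rightarrow_t x$, then no proposal persuades a sophisticated receiver.
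\end{theorem}
\begin{proof}
See Appendix~\ref{app:reverse}.
\end{proof}

The main theorem describes the form that persuasion takes when it is possible.

\begin{theorem}\label{thm:direct}
Let $M_t$ be simple. Whether the receiver is na\"ive or sophisticated, every optimal choice of the sender is either silence or a model in which $x$ and $y$ are adjacent.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:direct}.
\end{proof}

The proof isolates the obstacle seen in Section~\ref{sec:ex}.

\begin{definition}[Square]
A model contains a \emph{square} if $x,y$ are nonadjacent and there are distinct nonadjacent variables $v,c$ such that $x\to v\to y\leftarrow c$ and $c$ is adjacent to $x$.
\end{definition}

In any world, a positive set with no positive proper subset yields either a direct link or a square (Proposition~\ref{prop:square}). In a simple world, no consistent model contains a square (Lemma~\ref{lem:square}).

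\section{Debunking of pre-existing models}\label{sec:deb}

Now let the receiver start with a model $M_r\in\M(\Omega_r)$. A link $y\to_r x$ is \emph{defective} if $y\not\Rightarrow_t x$. A disclosure $\Omega_s\supseteq\Omega_r$ \emph{debunks} the link, and with it $M_r$, if no $M\in\M(\Omega_s)$ has $y\Rightarrow_M x$. An \emph{obvious cause} of $y$ given $x$ is a variable $z\Rightarrow_t y$ that is not correlated with $x$. When $x\Rightarrow_t y$, a \emph{non-obvious cause} is a variable $w\Rightarrow_t x$ with $(w\perp y\mid x)$.

\begin{theorem}\label{thm:debunk}
Let $y\to_r x$ be a defective link of $M_r\in\M(\Omega_r)$.
\begin{enumerate}[nosep]
\item If $z$ is an obvious cause, then $\Omega_r\cup\{z\}$ debunks the link.
\item If $M_t$ is rich, $x\Rightarrow_t y$, and a non-obvious cause exists, then at most two new variables suffice to debunk the link.
\end{enumerate}
\end{theorem}
\begin{proof}
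See Appendix~\ref{app:debunk}.
\end{proof}

The original statement of part 2 also requires $M_t$ to be simple.

\section{Conclusion}\label{sec:conc}

Directness comes down to two local arguments, one about the children of $y$ in a rival model and one about links that jump over a variable in the true order. Simplicity is used once, in the last line of the proof of Lemma~\ref{lem:jump}. The proof also covers every positive set that is minimal under inclusion, so the conclusion holds for any cost that strictly increases when variables are added. We do not address the question, raised by \citet{BS}, of how hard it is to find a smallest positive set.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Graph terminology}\label{app:terms}

A \emph{source} has no parents and a \emph{sink} has no children. A set $A$ is \emph{ancestral} in $D$ if it contains the parents of its members. We write $D[A]$ for the induced subgraph and $D-z$ for $D$ with $z$ deleted. An order is \emph{topological} if parents precede their children. We often use that a variable correlated with $b$ is correlated with every descendant of $b$.

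The following lemma is our only means of passing from a consistent model to true ancestry.

\begin{lemma}\label{lem:sep}
Let $a,c$ be distinct and nonadjacent in $D\in\M(\Omega)$, and put
\[
S_{ac}=\bigl(\Omega\cap\An_t(\{a,c\})\bigr)\setminus\{a,c\}.
\]
Then $(a\perp c\mid S_{ac})$. Consequently, if $b$ is adjacent to both in $D$, then $a-b-c$ is a collider of $D$ if and only if $b\notin\An_t(\{a,c\})$.
\end{lemma}
\begin{proof}
Some $S\subseteq\Omega\setminus\{a,c\}$ satisfies $(a\perp c\mid S)$. A route in $M_t$ from $a$ to $c$ given $S_{ac}$ would stay inside $\An_t(\{a,c\})$, and so would avoid $S$. It would then be a route given $S$, which is impossible. Thus $S_{ac}$ d-separates $a,c$ in $M_t$, and hence in $D$. To block the path $a-b-c$, it must omit $b$ if the path is a collider and contain $b$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reverse}}\label{app:reverse}

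Call a link $a\to_D b$ \emph{backward} if $b\Rightarrow_t a$.

\begin{lemma}\label{lem:align}
If $\M(\Omega)\neq\emptyset$, then some $D\in\M(\Omega)$ has no backward link.
\end{lemma}
\begin{proof}
Choose $D\in\M(\Omega)$ and a topological order of $D$ to maximize the length of the initial segment that receives no backward link. Suppose this segment is not all of $\Omega$. Let $b$ be the next variable, let $a$ be its first parent with $b\Rightarrow_t a$, and let $W$ consist of $a$ and all later parents of $b$. By Lemma~\ref{lem:sep}, the link $a\to_D b$ lies in no collider, so $a$ is adjacent to every other parent of $b$. In particular, $a$ is a parent of every other member of $W$. Each $w\in W$ has three properties.
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{$w\not\Rightarrow_t b$.} Otherwise $w\Rightarrow_t a$, so $w\neq a$ and $a\to_D w$ is backward. But $w$ precedes $b$.
\item \emph{Every parent $p$ of $w$ is adjacent to $b$.} Otherwise Lemma~\ref{lem:sep} for $p\to_D w\to_D b$, together with (i), gives $w\Rightarrow_t p$. Again $w$ receives a backward link.
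\item \emph{Every parent $p\neq w$ of $b$ is adjacent to $w$.} Otherwise $a\notin\{p,w\}$, and Lemma~\ref{lem:sep} for $p-a\to_D w$ gives $a\in\An_t(\{p,w\})$. Then $b\in\An_t(\{p,w\})$, contrary to Lemma~\ref{lem:sep} for the collider $p\to_D b\leftarrow_D w$.
\end{enumerate}
Move $b$ to just before $a$ and reverse the links from $W$ to $b$. The new order is topological for the new graph. No collider is created, by (ii), or destroyed, by (iii), so the graph is consistent. By (i) and the choice of $a$, neither $b$ nor any variable that preceded it now receives a backward link. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $x,y\in\Omega$ and $\M(\Omega)\neq\emptyset$, and take $D$ from Lemma~\ref{lem:align}. List the members of $\Omega$ along a true directed path from $y$ to $x$. No subset of $\Omega$ d-separates two consecutive ones in $M_t$, so they are adjacent in $D$. None of these links is backward, so $y\Rightarrow_D x$. Hence $\Omega$ is not positive.
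\end{proof}

\subsection{Proof of Theorem~\ref{thm:direct}}\label{app:direct}

\subsubsection{Simple worlds produce no squares}

\begin{lemma}[Jumps]\label{lem:jump}
Let $M_t$ be simple, let $<$ be a topological order of $M_t$, and let $u<q\le w$ belong to $\An_t(y)$. If $u\to_t w$ and $u$ is correlated with $q$, then $u\to_t q$.
\end{lemma}
\begin{proof}
We use downward induction on the middle variable $q$. If $q=w$, there is nothing to prove. Otherwise $q\neq y$, so $q$ has a child $q'\in\An_t(y)$.
\begin{itemize}[nosep]
\item If $q'\le w$, then $u$ is correlated with $q'$, and induction for $(u,q',w)$ gives $u\to_t q'$.
\item If $w<q'$, then $q$ is correlated with $w$, and induction for $(q,w,q')$ gives $q\to_t w$.
\end{itemize}
In both cases $u$ and $q$ have a common child. By simplicity they are adjacent, so $u\to_t q$.
\end{proof}

\begin{lemma}\label{lem:square}
If $M_t$ is simple, then no consistent model contains a square.
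\end{lemma}
\begin{proof}
Suppose $D\in\M(\Omega)$ contains a square with corners $x,v,y,c$. None of $x-v-y$, $x-c-y$ and $v-x-c$ is a collider. By Lemma~\ref{lem:sep}, each of $x,v,c$ is a true ancestor of another corner. By acyclicity, all three are true ancestors of $y$. Moreover, $v$ and $c$ are correlated in $D$, and hence in $M_t$.

Take a topological order of $M_t$ that lists $\An_t(\{v,c\})$ first. The last member of this set is $v$ or $c$. Call it $q$, and call the other one $p$. A true directed path from $p$ to $y$ has a link $u\to_t w$ with $u<q\le w$. Since $p$ is correlated with $q$, so is $u$, and Lemma~\ref{lem:jump} gives $u\to_t q$. Thus $p\Rightarrow_t q$, and $\An_t(q)$ consists exactly of the variables up to $q$ in the order.

Let $S=S_{pq}\subseteq\An_t(q)$. Since $p\to_D y$, we have $(p\not\perp y\mid S)$, so $M_t$ has a route from $p$ to $y$ given $S$. Each step lies in a family $F_t(w)$ with $w\in\An_t(y)$, and the last step has $w=y$. Take the first step with $w\ge q$, and let $u$ be its starting point. Then $u<q$, because $u$ is $p$ or lies in the family of a variable before $q$. Hence $u\to_t w$ and $u\Rightarrow_t q$, and Lemma~\ref{lem:jump} gives $u\to_t q$. Following the route to $u$ and then stepping to $q$ yields a route from $p$ to $q$ given $S$. This contradicts Lemma~\ref{lem:sep}.
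\end{proof}

\subsubsection{Removing variables}

\begin{lemma}\label{lem:surgery}
Let $D\in\M(\Omega)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $A$ is ancestral in $D$, then $D[A]\in\M(A)$. Replacing $D[A]$ by any member of $\M(A)$, and keeping all other links, gives a member of $\M(\Omega)$.
\item Suppose $y$ is a sink and is the only child of $v$. Obtain $H$ by deleting $v$ and making its parents into parents of $y$. Then $H\in\M(\Omega\setminus\{v\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Routes between members of $A$ given a subset of $A$ are the same in $D$ and $D[A]$. The replacement creates no cycle, since no link enters $A$. By Fact~\ref{f:vp} it preserves the adjacencies and the colliders centered in $A$. It preserves the other colliders because parent sets outside $A$ do not change.

(b) Fix $a,b,S$ within $\Omega\setminus\{v\}$. If $y\notin\{a,b\}\cup S$, routes in $D$ and $H$ draw on the same families. Otherwise the one difference is that $F_D(v)$ and $F_D(y)$, the only families containing $v$, merge into $F_H(y)=(F_D(v)\cup F_D(y))\setminus\{v\}$. Skipping $v$ turns a route in $D$ into a route in $H$. Conversely, a step within $F_H(y)$ can be made in $D$ by passing through $v$.
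\end{proof}

\begin{proposition}\label{prop:square}
Suppose $\Omega$ is positive and no proper subset of $\Omega$ is. Then every $D\in\M(\Omega)$ contains the link $x\to y$ or a square.
\end{proposition}
\begin{proof}
Suppose $D$ contains neither. Since $x\Rightarrow_D y$, the variables $x,y$ are nonadjacent in $D$. We construct a member of $\M(\Omega)$ in which $x\not\Rightarrow y$, contradicting positivity.

\emph{Step 1: the only sink of $D$ is $y$.} Clearly $x$ is not a sink. Suppose $z\notin\{x,y\}$ is one. By Lemma~\ref{lem:surgery}(a), $\M(\Omega\setminus\{z\})$ is nonempty, and each of its members extends to a member of $\M(\Omega)$ with $z$ as a sink. The extension has a directed path from $x$ to $y$, which cannot use $z$. So $\Omega\setminus\{z\}$ is positive, contrary to assumption.

\emph{Step 2: a rival model.} Let $v$ be a sink of $D-y$. By Step 1 its only child in $D$ is $y$, so $v\neq x$. Form $H$ as in Lemma~\ref{lem:surgery}(b) and put $N=F_H(y)$. Since $\Omega\setminus\{v\}$ is not positive, some $Q$ equivalent to $H$ has $x\not\Rightarrow_Q y$. The set $N$ consists of $y$ and its neighbors, in $Q$ as in $H$. Every child $c$ of $y$ in $Q$ has two properties.
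\begin{enumerate}[label=(\roman*),nosep]
\item \emph{Every parent $u$ of $c$ in $Q$ lies in $N$.} Otherwise $y\to c\leftarrow u$ is a collider of $Q$ but not of $H$.
\item \emph{Every $u\in N\setminus\{c\}$ is adjacent to $c$.} Otherwise $c\to y\leftarrow u$ is a collider of $H$ but not of $Q$.
\end{enumerate}
Let $A$ consist of $\An_Q(y)$ and the children of $y$ in $Q$. Then $N\subseteq A$, and $A$ is ancestral in $Q$ by (i).

\emph{Step 3: the case $x\notin A$.} Here $x\notin\An_Q(N)$. By Fact~\ref{f:vp}, $Q-y$ is equivalent to $H-y=D[\Omega\setminus\{v,y\}]$. Substitute it for that subgraph of $D$, using Lemma~\ref{lem:surgery}(a). Every link entering $\{v,y\}$ starts in $N$, so $x\not\Rightarrow y$ in the resulting model.

\emph{Step 4: the case $x\in A$.} Now $x$ is a child of $y$ in $Q$. Thus $x\in N$, which forces $x\to_D v$. By (ii), every parent $c\neq v$ of $y$ in $D$ is adjacent to $x$. As $D$ has no square, $c$ is also adjacent to $v$, and $c\to_D v$ because the only child of $v$ is $y$. Therefore $H$ is just $D-y$ with $v$ renamed $y$.

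Obtain $Q'$ from $Q$ by reversing every link from $x$ to a member of $A$. The set $A$ stays ancestral and $x$ has no children left in it. So $Q'$ is acyclic, and $x$ is an ancestor of no other member of $A$. Each reversed link joins two children of $y$, since $x\not\Rightarrow_Q y$. By (i), all parents of its endpoints lie in $N$, both before and after the reversal. By (ii), the link therefore belongs to no collider of $Q$ or of $Q'$. Hence $Q'$ is equivalent to $H$.

Rename $y$ as $v$ in $Q'$. The result is equivalent to $D-y$, and we substitute it for $D-y$ using Lemma~\ref{lem:surgery}(a). The parents of $y$ are $v$ and members of $N\setminus\{x,y\}$, and $x$ is an ancestor of none of them. So again $x\not\Rightarrow y$.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Let $M_s$ be an optimal proposal other than silence. It persuades, since a failed proposal pays less than silence, and no persuasive proposal uses fewer variables.

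Suppose the receiver is na\"ive. From $x\Rightarrow_s y$ we get $x\not\perp y$, so the two-variable model $x\to y$ is consistent and persuades. Hence $M_s$ is this model.

Suppose the receiver is sophisticated. Then $\Omega_s$ is positive. No proper subset is positive, because any consistent model on such a subset would persuade. Proposition~\ref{prop:square} and Lemma~\ref{lem:square} give $x\to_s y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:debunk}}\label{app:debunk}

We use one observation, valid in any DAG.
\begin{itemize}
\item[($*$)] Any two variables $h,h'\Rightarrow x$ are joined by a route given $\{x\}$ that uses only families of members of $\An(x)$.
\end{itemize}
Indeed, follow directed paths from $h$ and $h'$ to parents of $x$, and step between these parents within $F(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:debunk}]
\textbf{Part 1.} The variable $z$ is correlated with $y$. In any $M\in\M(\Omega_r\cup\{z\})$, a path $y\Rightarrow_M x$ would make $z$ correlated with $x$, which it is not.

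\textbf{Part 2.} By part 1, we may assume that there is no obvious cause. Take a topological order of $M_t$ that lists $\An_t(y)$ first. If $\An_t(y)$ contained only one source, the first variable would be the sole parent of the second. Reversing that link would create no cycle and change no collider, contradicting richness. So $\An_t(y)$ contains two sources $a,c$, and these are uncorrelated. Neither is an obvious cause, so both lie in $\An_t(x)$. Being distinct sources, both differ from $x$.

Let $w$ be a non-obvious cause. By ($*$), a route in $M_t$ from $a$ to $y$ given $\{x\}$ would extend to one from $w$ to $y$. Hence $(a\perp y\mid x)$.

Suppose some $M\in\M(\Omega_r\cup\{a,c\})$ has $y\Rightarrow_M x$. Since $c$ is correlated with $x$ but not with $a$, we have $x\notin\An_M(a)$. Since $a$ is correlated with $x$, there is $h\in\An_M(a)$ with $h\Rightarrow_M x$. Go from $a$ back to $h$ inside $\An_M(a)$, and then from $h$ to $y$ by ($*$). This is a route from $a$ to $y$ given $\{x\}$, a contradiction. So $\Omega_r\cup\{a,c\}$ debunks the link.
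\end{proof}

\end{document}
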